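# Buckling Cascade in a Box: Stability, Selection and Ground States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clamped elastic sheet squeezed between parallel plates buckles in cascade. Similarity predicts that its reaction vanishes at infinitely many box heights, but does not say which equilibria are stable. We address this question for Euler's elastica without overhang, with no small-slope approximation. The unloaded state with $N$ folds is stable when $N$ is below an explicit ratio of elliptic integrals and unstable above it. At most 76 such states are stable, and this bound is sharp. Free-standing folds, the only stable forms that escape similarity, are unstable beyond a universal number of folds. For compressions up to $1/7$, the ground states in thin boxes are exactly periodic, and we obtain their energy and reaction with sharp constants.

---

A plate that buckles between two walls is one of the simplest systems in which an instability repeats itself on ever smaller scales. Its equilibria have been studied by experiment, analysis and computation [1–5]. Roman and Pocheau [1] showed that states made of $n$ identical folds follow from the one-fold state by the similarity $Y\to Y/n$, $F\to n^3F$, where $Y$ is the box height and $F$ the force on the plates. They deduced that $F$ vanishes at every height $Y_1/N$, with $Y_1$ the height of the free buckle. They also found states with a free-standing fold, to which similarity does not apply.

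Later work established uniqueness of a single wall-to-wall fold [5]. In the small-slope limit, Wang *et al.* [6] listed the equilibria and described the mean response by a periodic state with a non-integer number of folds. Stability has been examined for low modes and for soft walls [7]. To our knowledge, neither the stable states nor the energy minimizers have been determined along the whole cascade.

This Letter is devoted to both questions. We bound the energy of every sheet from below by a function of one variable, the total vertical travel of the sheet. This function decides stability and gives the exact minimal energy. It shows that the repeated vanishing of $F$ comes to an end, whereas similarity eventually covers *all* stable states.

*Set-up:* We take the flexural rigidity as unity and the plates as frictionless. A *sheet* of length $L$, in a box of width $X<L$ and height $Y$, is given by its tangent angle $\theta\in H^1(0,L)$. With $y(s)=\int_0^s\sin\theta$, we require

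$$\theta(0)=\theta(L)=y(L)=0,\qquad 0\le y\le Y,\qquad |\theta|\le\frac\pi2,\qquad \int_0^L(1-\cos\theta)\,ds=\Delta .$$

Here $\Delta=L-X$ is the *excess*, and $\varepsilon=\Delta/L$ is the compression. The energy is $\mathcal E=\frac12\int\theta'^2ds$.

A sheet is *regular* if $|\theta|<\pi/2$, so that the exclusion of overhangs exerts no force on it. It is *stable* if it is a local minimizer of $\mathcal E$ in $H^1$, and *unstable* otherwise. A global minimizer is a *ground state*.

Regular equilibria obey Euler's equation and its first integral:

$$\theta''=-p\sin\theta+Q\cos\theta,\qquad \tfrac12\theta'^2+p(1-\cos\theta)-Q\sin\theta=h .\tag{1}$$

The thrust $p$ and the invariant $h$ are constant along the sheet. The vertical force $Q$ changes only at contacts, where the plates can push but not pull.

*Elastic forms:* A *full fold* rises monotonically from one plate to the other with $Q=q$, and returns symmetrically with $Q=-q$. A *free-standing fold* is one period of (1) with $Q=0$ which leaves a plate and returns without touching the other.

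Three kinds of equilibria were observed in [1]. Each contains $n\ge0$ identical full folds and exerts the force $F=2nq$. Besides these folds, it contains:

- **(a)** nothing else, with $h>0$ and $q\ge0$ (the linear contacts of [1]);
- **(b)** flat contacts of total length $\ell\ge0$, with $h=0$;
- **(c)** exactly one free-standing fold, with $h>0$.

For kind (c), the total length and excess are functions of $(h,p)$ at fixed $n$ and $Y$. Let $J=\partial(L,\Delta)/\partial(h,p)$.

**Theorem 1.** *Every stable regular sheet is of kind (a), (b) or (c). Conversely, among regular equilibria:*

1. *Kind (a) is stable if $q>0$.*
2. *Kind (b) is stable if $\ell<2\pi/\sqrt p$. It is unstable if one flat part is longer than $2\pi/\sqrt p$.*
3. *Kind (c) is stable if $J>0$ and unstable if $J<0$. For $n\ge254$, one always has $J<0$.*

Kinds (a) and (b) obey the similarity law [1]. Hence every stable regular sheet with at least 254 full folds obeys it.

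The threshold in item 2 is the usual buckling length of a flat contact [1,3]. If $\ell$ exceeds it but is shared among shorter parts, these can be merged at constant energy into an unstable state.

*Elastic forces:* Theorem 1 leaves out kind (a) with $q=0$. These are the *unloaded* states, with $N$ folds at $Y=Y_1/N$. Let $K$ and $E$ be the complete elliptic integrals of parameter $m$, fixed by $X/L=2E/K-1$. Then $Y_1=\sqrt m\,L/K$, and the unloaded states are regular when $m<1/2$. Put

$$\Omega=(1-m)(K-E)^2+mE^2,\qquad \Lambda=(1-m)(4m-1)K+(1-2m)E .$$

**Theorem 2.** *Let $0<m<1/2$. The unloaded $N$-fold state is stable if $N<N_c$ and unstable if $N>N_c$, where*

$$N_c=\frac{\Lambda}{\Lambda-(2E-K)\,\Omega}\;<\;\frac{10}{10-\pi^2}\approx76.7 .\tag{2}$$

*The bound is the limit of $N_c$ as $X/L\to1$.*

Thus every stable regular sheet has $F>0$ once $Y<Y_1/76$. For the geometry of [1], $m\approx0.055$ and $N_c\approx69$, far beyond the six folds reported there.

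To describe ground states, we give every sheet a real *fold count*

$$\nu=\frac1{2Y}\int_0^L|\sin\theta|\,ds .$$

**Theorem 3.** *Let $0<\varepsilon\le1/7$. There are constants $e(\varepsilon),c(\varepsilon)>0$, given by (12) and (13), such that the following hold with $\nu_*=cL/Y$.*

1. *Every sheet has $\mathcal E\ge eL/Y^2$. Equality holds for exactly one sheet if $\nu_*$ is an integer, and for none otherwise.*
2. *Every ground state is regular and has $\lfloor\nu_*\rfloor\le\nu\le\lceil\nu_*\rceil$.*
3. *If $\nu_*\ge254$, every ground state has $\lfloor\nu_*\rfloor$ or $\lceil\nu_*\rceil$ identical full folds and no other fold.*
4. *At fixed $\varepsilon$ and small $Y/L$, every ground state is of kind (a), hence periodic, and*

$$F=\frac{2eL}{Y^3}\,\bigl[1+O(Y/L)\bigr].$$

*As $\varepsilon\to0$, with $2u\approx4.4934$ the first positive root of $\tan x=x$,*

$$e\sim2u^2\tan^2u\;\varepsilon^2\approx15.70\,\varepsilon^2,\qquad c\sim\tfrac12|\tan u|\sqrt\varepsilon\approx0.624\sqrt\varepsilon .$$

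A periodic state with a real number of folds serves in [6] as an approximation at small slopes. Theorem 3 shows that, at finite slopes, such a state gives a sharp bound on all sheets and is the limit of the true minimizers.

The rest of the Letter proves these statements.

*Elastica and cost of an arc:* An *arc* is a piece of curve with $\theta=0$ at its ends and $\theta\neq0$ inside. By reflection we take $0<\theta\le\pi/2$ inside. We write $a$ for its length, $\delta$ for its excess and $d$ for its rise.

Given $z=(h,p)\ne0$ with $h,p\ge0$, define the *cost* of a curve as

$$\int\Bigl[\tfrac12\theta'^2+h-p(1-\cos\theta)\Bigr]ds .$$

The function $U(\theta)=p\tan(\theta/2)-h/\sin\theta$ is strictly increasing on $(0,\pi/2]$. For $\alpha$ in this interval, put

$$q=U(\alpha),\qquad V(\theta)=h-p(1-\cos\theta)+q\sin\theta=\sin\theta\,[U(\alpha)-U(\theta)] .$$

The *Euler arc* of amplitude $\alpha$ runs from $0$ to $\alpha$ and back with $\theta'^2=2V$. It solves (1) with $Q=q$. Setting $\tau=\tan(\theta/2)$, $A=\tan(\alpha/2)$ and $P=2p-h$, its action is

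$$S(z,q)=2\int_0^\alpha\sqrt{2V}\,d\theta=4\sqrt2\int_0^A\frac{\sqrt{h+2q\tau-P\tau^2}}{(1+\tau^2)^{3/2}}\,d\tau,\qquad 2q=PA-\frac hA .\tag{3}$$

Its energy is $S/2$, and $\nabla_zS=(a,-\delta)$. Its rise is

$$D(\alpha)=\partial_qS=\sqrt2\int_0^\alpha\sqrt{\frac{\sin\theta}{U(\alpha)-U(\theta)}}\;d\theta .$$

For $p=0$, $D(\pi/2)=\infty$.

**Lemma 1.** *$D(0^+)=0$, and $D'(\alpha)>0$ wherever $D$ is finite.*

*Proof.* Put $k=\sin(\alpha/2)$ and substitute $\sin(\theta/2)=k\sigma$, so that $d\theta=2\tau\,d\sigma/\sigma$. Let a dot denote $k\,\partial_k$ at fixed $\sigma$. The logarithmic derivatives of $\tau$ and $\sin\theta$ are $1+\tau^2$ and $1-\tau^2$. Hence

$$\dot U=p\tau(1+\tau^2)+h\,\frac{1-\tau^2}{\sin\theta}.$$

The last term decreases with $\theta$, and $U(\alpha)-U(\theta)\ge p(A-\tau)$. It follows that

$$\dot U(\alpha)-\dot U(\theta)\le(1+A^2+A\tau+\tau^2)\,[U(\alpha)-U(\theta)] .$$

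The logarithmic derivative of the integrand of $D$ is therefore at least

$$\frac{1-\tau^2}2+1+\tau^2-\frac{1+A^2+A\tau+\tau^2}2=1-\frac{A^2+A\tau}2 .$$

This is positive for $\tau<A\le1$. It exceeds $1/2$ for small $A$, which gives $D=O(\sqrt k)$. ∎

The *optimal arc* of rise $d$ is the Euler arc with $D(\alpha)=d$. If $d>D(\pi/2)$, it is the Euler arc of amplitude $\pi/2$ with a vertical segment inserted to make up the rise. Define

$$W(z;d)=\min_{0<\alpha\le\pi/2}\,[S-qd],\qquad W(z;0)=0 .\tag{4}$$

**Lemma 2.** *An arc of rise $d$ costs at least $W(z;d)$, with equality exactly for the optimal arc. Moreover:*

- *$W$ is continuous and concave in $d\ge0$, strictly so for $d\le D(\pi/2)$, and $\partial_dW=-q$.*
- *$W$ is concave and $C^1$ in $z\neq0$, up to the edges of the quadrant, and $\nabla_zW=(a,-\delta)$.*

*Here $q$, $a$ and $\delta$ refer to the optimal arc.*

*Proof.* We use the classical Modica–Mortola inequality, applied to elastica in [8]. Let $\alpha$ be the largest angle on the given arc and $q=U(\alpha)$. Then $V\ge0$ along the arc, and its cost is

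$$\int\bigl(\tfrac12\theta'^2+V\bigr)ds-qd\;\ge\;\int|\theta'|\sqrt{2V}\,ds-qd\;\ge\;S-qd .$$

Since $\partial_q(S-qd)=D-d$, Lemma 1 shows that the minimum in (4) is reached only at the amplitude of the optimal arc. Equality above forces an Euler arc, possibly with a straight segment at angle $\alpha$. The rise fixes the length of that segment.

$W$ is an infimum of affine functions of $d$ by (4), and of affine functions of $z$ as a least cost. The supergradients $-q$ and $(a,-\delta)$ are continuous, by Lemma 1 and dominated convergence, so they are derivatives.

Finally, $W\ge-pd$ because $\delta\le d$. A test arc with length and amplitude of order $\sqrt d$ gives $W\le O(\sqrt d)$. So $W$ is continuous at $d=0$. ∎

Since $\partial_dW=-U(\alpha)$, we have $W>0$ for small $d>0$ when $h>0$. When $h=0$, we have $W<0$ for all $d>0$.

*Energy landscape:* We now cut a sheet into arcs, in the spirit of Müller's proof of periodicity for a different functional [9]. Write $\nu=n+r$, with $n$ an integer and $0\le r<1$. Define

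$$G_\nu(z)=2nW(z;Y)+2W(z;rY)-hL+p\Delta,\qquad \Psi(\nu)=\sup_{h,p\ge0}G_\nu(z),$$

where $W(0;d)=0$.

**Lemma 3.** *Every sheet satisfies $\mathcal E\ge\Psi(\nu)$. If $\mathcal E=G_\nu(z)$ for some $z\ne0$, all its arcs are optimal for $z$.*

*Proof.* The cost of the sheet is $\mathcal E+hL-p\Delta$. It equals the sum of the costs of its arcs, plus $h$ times the measure of $\{\theta=0\}$. The ascending arcs have rises $d_i\le Y$ with sum $(n+r)Y$, and so do the descending arcs. By Lemma 2, it suffices to prove

$$\sum_iW(z;d_i)\ge nW(z;Y)+W(z;rY).$$

A continuous concave function on $[0,Y]$ vanishing at $0$ is a linear function plus a positive superposition of the functions $\min(d,t)$, $0<t<Y$. We may thus take $W=\min(d,t)$.

Suppose $j$ of the $d_i$ exceed $t$. If $j>n$, the sum is at least $(n+1)t$. If $j\le n$, it is at least $jt+(n-j+r)Y\ge nt+rY$. Both are at least $nt+\min(rY,t)$. ∎

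The count $\nu$ is continuous in $H^1$. A sheet with $\mathcal E=\Psi(\nu)$ is therefore stable whenever $\nu$ is a local minimum of $\Psi$. For instability we use the following test.

**Lemma 4.** *Let a sheet consist of finitely many arcs optimal for $z$, and of flat parts if $h=0$. For small $t>0$, change some rises by $O(t)$, keeping the arcs optimal, or add a bump of amplitude $t$ to a flat part. Suppose that, for $j=1$ or $j=2$:*

- *the curve remains clamped on the bottom plate and between the plates;*
- *its length and excess change by $O(t^j)$;*
- *its cost drops by at least a positive multiple of $t^j$.*

*Then the sheet is unstable.*

*Proof.* Take a short curved piece inside an arc, where $0<\theta<\pi/2$, and describe it by $\theta(y)$. Its length is $\int dy/\sin\theta$ and its excess is $\int\tan(\theta/2)\,dy$. These have independent differentials, since $\cos\theta/\sin^2\theta$ and $1/\cos^2(\theta/2)$ are not proportional.

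By the implicit function theorem, a compactly supported change of $\theta(y)$ of size $O(t^j)$ restores $L$ and $\Delta$. The arc was optimal, so the cost changes only by $O(t^{2j})$. This gives nearby sheets of lower cost, hence of lower energy. ∎

*Stability analysis:* We prove Theorem 1 in four steps.

**Necessary form.** For a stable regular sheet, take $y\in H_0^2$ as the unknown. It minimizes $\mathcal E$ locally on the convex set $0\le y\le Y$, under one smooth constraint. The multiplier rule gives $(\lambda,p)\ne0$, with $\lambda\ge0$, such that

$$\int\Bigl[\lambda\,\theta'\,(\varphi'/\cos\theta)'-p\,\varphi'\tan\theta\Bigr]ds\ge0$$

whenever $\varphi\in H^2_0$ and $0\le y+\varphi\le Y$.

Call *span* a maximal interval on which $0<y<Y$. Contacts have $\theta=0$. If $\lambda$ were zero, $\theta$ would be constant on each span and so would vanish everywhere. We may thus set $\lambda=1$. The choice $\varphi=-y$ gives $p\int\sin\theta\tan\theta\ge\int\theta'^2/\cos^2\theta$, so $p>0$.

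The inequality says that $Q=(\theta''+p\sin\theta)/\cos\theta$ is constant on spans, can increase only on the bottom plate, and can decrease only on the top plate. The differential of the invariant in (1) is $-\sin\theta\,dQ=0$, so $h$ is constant. Evaluating it at the highest point gives $h\ge0$. All arcs are therefore Euler arcs for the same $z$, and flat parts require $h=0$.

Consider a span with both ends on the same plate. Then $\theta'$ has the same value at both ends, and integrating (1) gives $Q\int\cos\theta\,ds=0$. So $Q=0$, which requires $h>0$. The span is a free-standing fold, of depth

$$d_0(z)=2\sqrt{2h}/p .$$

These folds all have the same length, and a span joining the two plates is longer than $Y$. There are thus finitely many spans.

If there are two free-standing folds, give them the depths $d_0+t$ and $d_0-t$. Length and excess change by $O(t^2)$. The cost drops at order $t^2$, since $\partial_d^2W<0$ by Lemma 1. Lemma 4 then contradicts stability.

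If a span joining the plates contains several arcs, its first and last arcs are congruent and have the same direction. Changing their rises by $+t$ and $-t$ gives the same contradiction.

Each such span is therefore a single arc of rise $Y$, and these arcs are congruent by Lemma 1. The sheet is of kind (a), (b) or (c).

**Kinds (a) and (b).** Here $\nu=n$ and $\mathcal E=G_n(z)$. For $q>0$ and small $t>0$,

$$G_{n-t}(z)-\mathcal E=2qYt+o(t)>0,\qquad G_{n+t}(z)-\mathcal E=2W(z;tY).$$

The second quantity is positive if $h>0$. This proves item 1.

If $h=0$, then $q>0$, and on the side $\nu>n$ we use the point $(h',p)$ with $d_0(h',p)=tY$. By (3), $W(h',p;tY)=\pi h'/\sqrt p+o(h')$. Since $L=2na+\ell$,

$$G_{n+t}(h',p)-\mathcal E=h'\bigl(2\pi/\sqrt p-\ell\bigr)+o(h').$$

This gives stability for $\ell<2\pi/\sqrt p$.

On a flat part of length $\ell_1$, the bump $t[1-\cos(2\pi s/\ell_1)]$ changes the cost, to leading order, by a positive multiple of $t^2[(2\pi/\ell_1)^2-p]$. Lemma 4 completes item 2.

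**Kind (c).** Define

$$S_0(z)=S(z,0),\qquad M=\nabla^2S_0,\qquad g=\nabla d_0,\qquad \beta=\partial_q^2S(z,0)>0,\qquad W''=\nabla_z^2W(z;Y).$$

We first bound $\nabla_z^2W$ at any Euler arc with $h>0$, $q\ge0$ and $A<1$. At fixed $\alpha$, $q$ is linear in $z$. Also, $S-qd$ lies above $W$ and touches it at the given $z$. So $\nabla_z^2W$ is at most the Hessian, at fixed $A$, of

$$S=4\sqrt2\,A\int_0^1\frac{\sqrt{(1-\sigma)(h+PA^2\sigma)}}{(1+A^2\sigma^2)^{3/2}}\,d\sigma .$$

Because $q\ge0$, the number $b=h/(PA^2)$ lies in $(0,1]$. Write a variation of $z$ as $\dot h=PA^2\xi$, $\dot P=P\eta$, and put $C=\sqrt{2P}\,A^2$. Then

$$\nabla_z^2W(\dot z,\dot z)\le-C\int_0^1\frac{\sqrt{1-\sigma}\;(\xi+\eta\sigma)^2\,d\sigma}{[(b+\sigma)(1+A^2\sigma^2)]^{3/2}}\le-C\Bigl(\frac{\xi^2}3+\frac{\xi\eta}6+\frac{\eta^2}{30}\Bigr).\tag{5}$$

The last step uses $(1-\sigma)(1+\sigma)(1+\sigma^2)\le1$, which bounds the weight from below by $(1-\sigma)^2$. In particular, $\nabla_z^2W$ is negative definite.

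Now regard $G_\nu$ as a function of $z$ and of the depth $d=rY$. The equilibrium is a critical point in both variables. By (5), nearby depths have a smooth maximizer $z(d)$. The corresponding optimal arcs, placed in the original order, form a nearby sheet, because $\nabla_zG_\nu=0$ expresses the two constraints. Its energy is $\Psi$. Together with Lemma 3, this shows that the equilibrium is stable if $\Psi''>0$ and unstable if $\Psi''<0$.

Near $q=0$, (4) gives

$$W(z;d)=S_0(z)-\frac{(d-d_0(z))^2}{2\beta}+O(|d-d_0|^3).\tag{6}$$

The Hessian of $G_\nu/2$ in $(z,d)$ is therefore

$$(nW''+M)(\dot z,\dot z)-(\dot d-g\cdot\dot z)^2/\beta ,$$

whose determinant is $-\det(nW''+M)/\beta$. Its $z$-block has positive determinant by (5), and the Schur complement of that block is a positive multiple of $\Psi''$. So $\Psi''$ has the sign of

$$J=-4\det(nW''+M).\tag{7}$$

The equality in (7) follows from $(L,-\Delta)=2\nabla_z[nW(z;Y)+S_0]$.

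**Universal rank.** By (3),

$$S_0=4\sqrt2\int_0^1\sqrt{1-\sigma^2}\,f\,d\sigma,\qquad f=hP\,(P+h\sigma^2)^{-3/2}.$$

Use $A$, $b$, $\xi$, $\eta$ as defined for the full arcs. Put $\chi=\dot h/h=\xi/b$ and $w=h\sigma^2/(P+h\sigma^2)\le1/2$. The second derivative of $f$ along $\dot z$ satisfies

$$\frac{\ddot f}f=\Bigl(\frac{15w^2}4-3w\Bigr)\chi^2+\Bigl(\frac{15}2w(1-w)-1\Bigr)\chi\eta+\frac34(1-w)(1-5w)\eta^2\le|\chi\eta|+\frac34\eta^2 .$$

Since $f\le bA^2\sqrt P$ and $b\le1$,

$$M(\dot z,\dot z)\le\pi C\bigl(|\xi\eta|+\tfrac34\eta^2\bigr).\tag{8}$$

By (5) and (8), $nW''+M$ is negative definite when

$$\Bigl(\frac n6+\pi\Bigr)^2<\frac{4n}3\Bigl(\frac n{30}-\frac{3\pi}4\Bigr).$$

This holds for $n>\pi(40+\sqrt{1660})\approx253.7$, and then $J<0$. Theorem 1 is proved. ∎

*Unloaded states:* We turn to Theorem 2. On the side $\nu>N$, we have $\Psi>\mathcal E$ as for kind (a), because $h>0$. On the side $\nu<N$, the analysis of kind (c) applies with $n=N-1$, $d_0=Y$ and $d\le Y$. Stability is thus decided by (7).

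By (6), $W''=M-gg^T/\beta$. With $Z=g^TM^{-1}g$, this gives

$$\det(nW''+M)=N^2\det M\,\Bigl[1-\frac{(N-1)Z}{N\beta}\Bigr].\tag{9}$$

For $q=0$ and $m=k^2=\sin^2(\alpha/2)$, the Euler arc has

$$h=2pm,\qquad a=2K/\sqrt p,\qquad \delta=4(K-E)/\sqrt p .$$

Choose the unit of length so that $p=1$, and write $\dot m=m(1-m)\mu$. The standard derivatives

$$K'=\frac{E-(1-m)K}{2m(1-m)},\qquad E'=\frac{E-K}{2m}$$

give

$$\dot h=2m(1-m)\mu+2m\dot p,\qquad \dot a=[E-(1-m)K]\mu-K\dot p,\qquad \dot\delta=2mE\mu-2(K-E)\dot p .$$

As $M\dot z=(\dot a,-\dot\delta)$, we find $\det M=-\Omega/[m(1-m)]<0$.

Next, $g=(1/k,-4k)$. The solution of $M\dot z=g$ is

$$\mu=\frac{2mK-K+E}{k\,\Omega},\qquad \dot p=\frac{k\,[E-2(1-m)K]}\Omega .$$

Hence $Z=g\cdot\dot z=2k[(1-m)\mu-\dot p]=2\Lambda/\Omega$.

Integrating (1) over an Euler arc gives $pD-q(a-\delta)=2\sqrt{2h}$. Differentiating in $q$ at $q=0$ yields $\beta=a-\delta=2(2E-K)$. We claim that

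$$0<\frac\beta Z=\frac{(2E-K)\,\Omega}\Lambda<\frac{\pi^2}{10},\tag{10}$$

and that the upper bound is the limit as $m\to0$. Given this, (9) is negative for $N<(1-\beta/Z)^{-1}=N_c$ and positive for $N>N_c$. This is Theorem 2.

To prove (10), let a hat mean that $K$ and $E$ have been divided by $\pi/2$. Then

$$\hat K=\sum_jk_jm^j,\qquad \hat E=\sum_j\frac{k_jm^j}{1-2j},\qquad k_0=1,\quad k_j=\Bigl(1-\frac1{2j}\Bigr)^2k_{j-1}.$$

Both $\Omega$ and $\Lambda$ vanish at $m=0$, and differentiation gives

$$\Omega'=E^2-(K-E)^2,\qquad \Lambda'=(\tfrac72-6m)K-E .$$

We have $2E-K>0$, since $X>0$. Truncating series whose remaining terms have one sign gives

$$2\hat E-\hat K\le1-\frac{3m}4-\frac{15m^2}{64}-\frac{35m^3}{256},\qquad \hat E\le1-\frac m4-\frac{3m^2}{64},\qquad \hat K-\hat E\ge\frac m2+\frac{3m^2}{16}.$$

The last two imply $\hat\Omega'\le1-m/2-9m^2/32$, so $\hat\Omega/m\le1-m/4-3m^2/32$. Multiplying, we obtain for $m\le1/2$

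$$\frac{(2\hat E-\hat K)\,\hat\Omega}m\le1-m-\frac{9m^2}{64}+\frac{m^3}{40}.\tag{11}$$

The first four coefficients of $\hat\Lambda'$ are $5/2$, $-39/8$, $-123/128$ and $-247/512$. For $j\ge4$, the coefficient of $m^j$ exceeds

$$\tfrac72k_j-6k_{j-1}\ge\bigl(\tfrac72\cdot\tfrac{49}{64}-6\bigr)k_3>-\tfrac13 .$$

Integrating and summing the geometric tail gives, for $m\le1/2$,

$$\frac{2\hat\Lambda}{5m}\ge1-\frac{39m}{40}-\frac{41m^2}{320}-\frac{3m^3}{40}.$$

This exceeds the right side of (11) by $m/40+m^2/80-m^3/10>0$. Both left sides tend to $1$ as $m\to0$. Restoring the factor $(\pi/2)^2$ proves (10) and its limit. ∎

*Ground states:* We prove Theorem 3 in units where $Y=1$. Sheets exist, since any symmetric fold of compression $\varepsilon$ can be replicated and shrunk as in [1]. Ground states then exist by weak compactness in $H^1$. Every sheet has $\Delta<2\nu<L$, because $1-\cos\theta\le|\sin\theta|\le1$ and neither inequality is an identity along the sheet.

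**The landscape gives the minimal energy.** Fix $\nu$ with $\Delta<2\nu<L$. Nearly vertical test arcs with the rises that appear in $G_\nu$ have total length below $L$ and total excess above $\Delta$. Thus $G_\nu\to-\infty$ as $|z|\to\infty$.

For $h=0$, $S$ is at least a constant times $\sqrt p\,\alpha^2$, and $q\le p\alpha$. Hence $W(0,p;d)\ge-O(p^{3/2})$, and $G_\nu(0,p)>0$ for small $p$. So $G_\nu$ has a maximizer $z\ne0$.

Assemble the optimal arcs for $z$ into a curve $\gamma$, with $n$ folds of height $1$ and a small fold of height $r$. Maximality says that:

- its length is at most $L$, with equality if $h>0$;
- its excess is at least $\Delta$, with equality if $p>0$.

Its energy is therefore $G_\nu(z)=\Psi(\nu)$. Bring its length to $L$ with one flat part. If its excess exceeds $\Delta$, replace $\sin\theta$ by $\lambda\sin\theta$ for a suitable $\lambda<1$. This restores the excess and strictly lowers the energy. Some sheet thus has energy at most $\Psi(\nu)$, and Lemma 3 gives

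$$\min\mathcal E=\min_{\Delta<2\nu<L}\Psi(\nu).$$

**Regularity.** Let $\nu$ be the count of a ground state. The last replacement cannot then occur, so $\gamma$ is also a ground state. We show that $\gamma$ has no vertical tangent.

By Lemma 4 with $j=1$, a small fold of $\gamma$ must have $q=0$. In that case $0<h\le p$, and there is no flat part. By Lemma 4 with $j=2$, a flat part has length at most $2\pi/\sqrt p$.

An optimal arc that reaches $\pi/2$ has

$$V=h(1-\sin\theta)+p(\sin\theta+\cos\theta-1).$$

For $\theta\le\pi/4$ we have $V(\theta)\ge V(\pi/2-\theta)$, so the arc spends at least as much length near $\pi/2-\theta$ as near $\theta$. Its mean cosine is then at most $1/\sqrt2$, that is, $\delta/a\ge1-1/\sqrt2$. If all the arcs of $\gamma$ reach $\pi/2$ and there is no flat part, this contradicts $\varepsilon\le1/7$.

The remaining possibility is that the $2n\ge2$ arcs of rise $1$ reach $\pi/2$, and the rest is a flat part or a regular small fold. Then $h\le p$, so $V\le p\cos\theta$ and $a\ge2K(\frac12)/\sqrt p$. The rest has length at most $4K(\frac12)/\sqrt p\le2a$. Therefore

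$$\varepsilon\ge\frac n{n+1}\Bigl(1-\frac1{\sqrt2}\Bigr)>\frac17 ,$$

which is again a contradiction.

The arcs of the original ground state are optimal for $z$, by Lemma 3. None is taller than the tallest arc of $\gamma$. By Lemma 1, this ground state is regular too.

**Sharp bound.** Define

$$e(\varepsilon)=\max\{\,p\varepsilon-h:\ h,p\ge0,\ W(h,p;1)\ge0\,\}.\tag{12}$$

A test arc with $\delta/a>\varepsilon$ shows that the feasible points with $p\varepsilon\ge h$ form a bounded set. So the maximum is attained, at some $z_*=(h_*,p_*)$.

Since $a\ge1$, we have $W(h,p;1)\ge h-O(p^{3/2})$. The point $(p\varepsilon/2,p)$ is thus feasible for small $p$, so $e>0$ and $p_*>0$. Also $h_*>0$, because $W(0,p;1)<0$. Lagrange's rule now gives, for the optimal arc at $z_*$,

$$W(z_*;1)=0,\qquad \frac{\delta_*}{a_*}=\varepsilon,\qquad\text{and we set}\quad c=\frac1{2a_*}.\tag{13}$$

This arc has $\alpha<\pi/2$, since $\varepsilon<1-1/\sqrt2$. Strict concavity then gives $W(z_*;d)>0$ for $0<d<1$, and $q_*>0$.

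The cost of any sheet at $z_*$ is $\mathcal E-eL$. It is non-negative by Lemma 2. It vanishes only for a chain of optimal arcs of rise $1$ without flat parts, which exists exactly when $\nu_*=L/(2a_*)$ is an integer. This proves item 1.

**Number of folds.** Let

$$\bar\Psi(\nu)=\sup_z\,[\,2\nu W(z;1)-hL+p\Delta\,].$$

This function is convex and equals $\Psi$ at the integers. It lies below $\Psi$ elsewhere, since $W(z;r)\ge rW(z;1)$.

Testing with $z_*$ gives $\bar\Psi\ge eL$. Equality holds exactly when $z_*$ is a maximizer, that is, when $2\nu a_*=L$. So $\nu_*$ is the unique minimum of $\bar\Psi$, which is strictly monotone on each side of it.

A sheet with $\nu<\lfloor\nu_*\rfloor$ therefore has

$$\mathcal E\ge\bar\Psi(\nu)>\Psi(\lfloor\nu_*\rfloor)\ge\min\mathcal E .$$

The same argument excludes $\nu>\lceil\nu_*\rceil$, which proves item 2. If $\nu_*\ge254$, a ground state has $n\ge254$, and Theorem 1 gives item 3.

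**Force.** For large $L$, a ground state has $\nu=n$ with $|n/L-c|\le1/L$. Its arcs are optimal for the maximizer of $2(n/L)W(z;1)-h+p\varepsilon$. By (5) and the implicit function theorem, this maximizer is $z_*+O(1/L)$. Hence $h>0$, the state is of kind (a), and

$$F=2nq=2cLq_*\,[1+O(1/L)] .$$

The condition $W=0$ reads $S_*=q_*$, and the energy per unit length is $e=cS_*$. Restoring $Y$ gives item 4.

**Small compression.** On an arc with $q\ge0$, length is distributed in $\sigma=\tau/A$ with a density comparable to $[(1-\sigma)(b+\sigma)]^{-1/2}$, where $0\le b\le1$. So $\delta/a$ is comparable to $A^2$, and $A\to0$ as $\varepsilon\to0$.

Along any subsequence on which $b$ converges, the rescaled arc tends to a solution of the linearized equation (1):

$$\theta=\cos ux-\cos u,\qquad |x|\le1,\qquad \pi/2\le u\le\pi .$$

For this arc,

$$q=-u^2\cos u,\qquad d=2\Bigl(\frac{\sin u}u-\cos u\Bigr),\qquad S=u^2\Bigl(1-\frac{\sin2u}{2u}\Bigr).$$

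The condition $S=qd$ becomes $\sin2u=2u\cos2u$, which has a single root in the interval. At this root,

$$a=2,\qquad \delta=\tfrac12\int\theta^2dx=2\sin^2u,\qquad S=2u^2\sin^2u,\qquad d=\frac{2\sin^2u}{|\cos u|}.$$

The ratios $e/\varepsilon^2=Sd^2a/(2\delta^2)$ and $c^2/\varepsilon=d^2/(4a\delta)$ are unchanged by the rescaling. Their values are $2u^2\tan^2u$ and $\frac14\tan^2u$. Theorem 3 is proved. ∎

*Overhangs:* Theorems 1 and 2 are local statements about regular sheets, so they are unchanged if overhangs are allowed. For Theorem 3 the restriction matters, and a known estimate (see e.g. [10]) shows when it is harmless.

Suppose a clamped curve in the box reaches $|\theta|=\pi/2$. Take the maximal interval around that point on which $0<|\theta|<\pi$. There $y$ is monotone, and the Cauchy–Schwarz inequality gives

$$\mathcal E\,Y\ge\frac12\Bigl(\int_0^\pi\sqrt{\sin\theta}\,d\theta\Bigr)^2\approx2.87 .$$

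Ground states below this level minimize the energy among *all* clamped curves in the box.

For the geometry of [1], the free buckle has energy $\mathcal E_1=32K[E-(1-m)K]/L$, so $\mathcal E_1Y_1\approx0.33$. For $Y_1/N\le Y\le Y_1/(N-1)$, comparison with the $N$-fold replica gives $\mathcal EY\le\mathcal E_1Y_1N^2/(N-1)$. This is below the level for $2\le N\le7$, which covers the six-fold sequence of that experiment.

In much thinner boxes, a single S-shaped fold has energy $O(1/Y)$, which is less than $eL/Y^2$. The periodic states then remain stable but are no longer absolute minima. Folds of this type are studied in [11].

*Conclusion:* The stability of a confined elastica without overhang, and its minimal energy, are governed by one function of the fold count. Similarity maps equilibria to equilibria but does not preserve their stability, because one fold can shrink and hand its excess to the others. The more folds there are, the less they resist this exchange. As a result, stable unloaded states stop after at most 76 folds, free-standing folds disappear, and the ground states become periodic with a reaction $2eL/Y^3$ to leading order.

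We have not treated the marginal cases $J=0$, $N=N_c$ and $\ell=2\pi/\sqrt p$. The threshold (2) and the constant $e(\varepsilon)$ are sharp, whereas the rank 254 and the range $\varepsilon\le1/7$ are only sufficient conditions.
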